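\documentclass{amsart}

\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\numberwithin{equation}{section}

\newcommand{\cC}{\mathcal{C}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bR}{\mathbb{R}}

\begin{document}

\title[Dehn twists and spheres in the curve graph]{Dehn twists, spheres in the curve graph, and linear connectivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Wright's theorems on the connectivity of spheres in the curve graph and the linear connectivity of its Gromov boundary. The theorem on spheres is obtained in the sharp form due to Heinonen, Klein-Seetharaman, and Sun. Both results are deduced from the fact that no ball separates the curve graph, which we prove by an induction using Dehn twists.
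\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Context.}
The curve graph of a surface has a vertex for each isotopy class of essential, non-peripheral simple closed curves, and an edge for each pair of distinct classes with disjoint representatives. Since Masur and Minsky proved that it is Gromov hyperbolic \cite{MMI}, it has been a basic tool in the study of mapping class groups and hyperbolic three manifolds. In many respects it resembles a tree. Nevertheless Wright \cite{Wright} showed that, outside of the Farey graph cases, its slightly thickened spheres are connected, and its boundary is connected in a quantitative sense. Our purpose is to give a simpler proof of these facts.

\subsection{Main results.}
Throughout, $\Sigma=\Sigma_{g,n}$ is a connected orientable surface of genus $g$ with $n$ punctures, whose complexity $\xi=3g-3+n$ is at least $2$. Its curve graph $\cC\Sigma$ is connected, and $d$ denotes the graph metric. We write $S_r(z)$ and $B_r(z)$ for the sets of vertices at distance exactly $r$ and at most $r$ from $z$. Sets of vertices are identified with the subgraphs they induce.

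\begin{theorem}\label{T:spheres}
Let $c$ be any curve and let $r\geq 0$.
\begin{itemize}
\item If $\xi\geq 3$, then $S_r(c)$ is connected.
\item If $\xi=2$, then $S_r(c)\cup S_{r+1}(c)$ is connected.
\end{itemize}
\end{theorem}

A metric $\rho$ on the Gromov boundary is \emph{visual} if, for some $0<a<1$, the distance $\rho(\lambda,\mu)$ is within a bounded factor of $a^{(\lambda|\mu)}$, where $(\cdot|\cdot)$ is the Gromov product.

\begin{theorem}\label{T:linear}
The boundary $\partial\cC\Sigma$ is linearly connected for every visual metric $\rho$. More precisely, there is a constant $L$ such that any two points $\lambda,\mu\in\partial\cC\Sigma$ are the endpoints of a path of diameter at most $L\rho(\lambda,\mu)$.
\end{theorem}

\subsection{Previous results.}
Neither statement is new. Theorem \ref{T:linear} is \cite[Theorem 1.2]{Wright}. In \cite[Theorem 1.1]{Wright} connectivity is proved for one sphere when $\xi\geq 4$, for two consecutive spheres when $\xi=3$, and for three when $\xi=2$. This follows from Theorem \ref{T:spheres}, since every vertex of $S_{k+1}(c)$ has a neighbour in $S_k(c)$. The sharp form above was obtained by Heinonen, Klein-Seetharaman, and Sun \cite{HKS}, whose proof builds on Wright's lemmas. Long and Tan adapted Wright's approach to fine curve graphs \cite{LT}.

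Theorem \ref{T:linear} contains Gabai's theorem that $\partial\cC\Sigma$ is path connected and locally path connected \cite{Gabai}; see also \cite{LS,LMS}. Rafi and Schleimer deduced from Gabai's theorem that complements of balls are connected \cite[Section 4]{RS}. Schleimer had earlier proved this directly for $g\geq 2$ and $n=1$ \cite{Schleimer}. We use none of the results mentioned in this subsection.

\subsection{Structure of the proof.}
There are four steps.
\begin{enumerate}
\item A ball of radius one does not separate $\cC\Sigma$ (Section \ref{S:one}).
\item No ball separates $\cC\Sigma$ (Section \ref{S:any}). To push a vertex $z$ of a path away from $c$, we go around $z$ and apply a large Dehn twist about it. Each new vertex is then farther from $c$, or is equally far and has a strictly smaller set of neighbours closer to $c$. These sets cannot decrease forever.
\item Theorem \ref{T:spheres} follows from the Mayer--Vietoris sequence, because $H_1(\cC\Sigma)$ is generated by short cycles.
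\item The case $r=3$ of Theorem \ref{T:spheres} and one more Dehn twist provide detours of bounded diameter, and these give Theorem \ref{T:linear}.
\end{enumerate}
The last two steps are carried out first, in Section \ref{S:key}.

The main saving is that in the first two steps we never need an upper bound on how far a path travels. The cut surfaces of \cite[Section 3]{Wright} and their connectivity lemmas disappear, as do the separate arguments for pushing paths in low, medium, and high complexity. Our outside inputs are hyperbolicity, two basic properties of subsurface projections, the isomorphism $\cC\Sigma_{1,2}\cong\cC\Sigma_{0,5}$ \cite[Lemma 2.1]{Luo}, and the description of $H_1(\cC\Sigma)$ in Theorem \ref{T:H1}. The last of these is not used in \cite{Wright}, and it can be avoided for Theorem \ref{T:linear} (Remark \ref{R:noH1}). We do not need the Bounded Geodesic Image Theorem, hierarchy paths, or unicorn paths.

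Several ideas come from \cite{Wright}: pushing paths away from the center, working with essentially non-separating curves, replacing Farey edges by pentagons, and twisting a path about a vertex. The last is used there on $\Sigma_{0,5}$, and the role played there by ``unique backtracking'' is a precursor of our induction. Our contribution is the pair of inductions in Section \ref{S:any} and the route from them to the two theorems.

\subsection{An open question.}
Wright conjectures that the known higher connectivity of $\partial\cC\Sigma$ is also linear. Cao and Prakash have shown that in high enough complexity loops in a sphere bound discs near that sphere \cite{CP}.

\begin{question}
Do the inductions of Section \ref{S:any} have analogues for discs of dimension two and higher?
\end{question}

\section{Two criteria for connectivity}\label{S:criteria}

Let $G$ be a connected graph with a base vertex $c$. We call $|x|=d(c,x)$ the \emph{height} of $x$, and set
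$$S_r=\{x:|x|=r\},\qquad E_r=\{x:|x|\geq r\}.$$
Paths may revisit vertices. We say that $x$ is joined to $y$ \emph{via} a set $X$ if some path from $x$ to $y$ has all of its interior vertices in $X$. Given a path $x,z,y$, a \emph{detour} is a non-empty path $q_1,\ldots,q_k$ such that $x,q_1,\ldots,q_k,y$ is a path. In later sections this notation is used with $G=\cC\Sigma$.

\subsection{Unions of spheres.}
The first criterion is of a well known type; compare \cite{Timar,Gournay}.

\begin{lemma}\label{L:MV}
Let $w\geq1$, and suppose $H_1(G;\bZ)$ is generated by cycles of length at most $2w+1$. If $E_r$ is non-empty and connected, then $S_r\cup\cdots\cup S_{r+w-1}$ is connected.
\end{lemma}

\begin{proof}
Attach a disc to each cycle of length at most $2w+1$, to get a complex $X$ with $H_1(X)=0$. Let $X^-$ be the union of the cells whose vertices all have height at most $r+w-1$, and $X^+$ the union of those whose vertices all have height at least $r$. Heights on a cell differ by at most $w$, so $X=X^-\cup X^+$. The $1$-skeleta of $X^-$ and $X^+$ are a ball and $E_r$, so both complexes are connected. The exact sequence
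$$H_1(X)\to\widetilde H_0(X^-\cap X^+)\to\widetilde H_0(X^-)\oplus\widetilde H_0(X^+)$$
shows that $X^-\cap X^+$ is connected. Its $1$-skeleton is $S_r\cup\cdots\cup S_{r+w-1}$.
\end{proof}

\subsection{The Gromov boundary.}
The second criterion is a variant of \cite[Proposition 2.2]{Wright}. The method of repeated subdivision goes back to Bestvina and Mess \cite{BestvinaMess}; see also \cite{MackaySisto,LT}.

\begin{proposition}\label{P:criterion}
Suppose $G$ is Gromov hyperbolic, and that there are a set of vertices $\Gamma$ and a constant $D\geq1$ with the following properties.
\begin{enumerate}
\item\label{H:up} Each vertex of $\Gamma$ has a neighbour in $\Gamma$ of greater height.
\item\label{H:clean} Each path $x,z,y$ with $z\notin\Gamma$ has a detour in $\Gamma\cap B_1(z)$.
\item\label{H:push} Each path $x,z,y$ in $\Gamma$ with $|x|,|y|\geq|z|$ has a detour in $\Gamma\cap B_D(z)\cap E_{|z|+1}$.
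\end{enumerate}
Then for each visual metric $\rho$ there is an $L$ such that any $\lambda,\mu\in\partial G$ are joined by a path in $\partial G$ of diameter at most $L\rho(\lambda,\mu)$.
\end{proposition}

\begin{proof}
Base the Gromov product at $c$, and extend it to $G\cup\partial G$ as in \cite[III.H.3.15]{BH}. For some $\delta$ we have $(u|w)\geq\min\{(u|v),(v|w)\}-\delta$ on $G\cup\partial G$. The metric $\rho$ is comparable to $a^{(\cdot|\cdot)}$, and it is complete \cite[Proposition 6.2]{BS}. We write $\lesssim$ for inequality up to a factor depending only on $\delta$, $D$, and $\rho$.

By \eqref{H:up}, each $p\in\Gamma$ lies on a geodesic ray from $c$. Choose one, and let $\hat p\in\partial G$ be its endpoint, so that $(p|\hat p)=|p|$. For $p,q\in\Gamma$ and $\nu\in\partial G$ we have $(p|q)\geq|p|-d(p,q)$ and $(p|\nu)\leq|p|$. Hence
\begin{equation}\label{E:hat}
\rho(\hat p,\hat q)\lesssim a^{|p|}\ \text{ if } d(p,q)\leq D,
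\qquad\text{and}\qquad
\rho(\hat p,\nu)\lesssim a^{(p|\nu)}.
\end{equation}

Let $\lambda\neq\mu$ and $R=(\lambda|\mu)$. Choose vertices $u_k$, $k\in\bZ$, which tend to $\lambda$ as $k\to-\infty$ and to $\mu$ as $k\to+\infty$, and which all satisfy $(u_k|\lambda)\geq R-\delta$. Join consecutive ones by geodesics. A vertex $p$ of the geodesic from $u_k$ to $u_{k+1}$ has $(p|u_k)\geq(u_k|u_{k+1})$, and so
$$(p|\nu)\geq\min\{(u_k|\nu),(u_{k+1}|\nu)\}-2\delta\qquad\text{for }\nu=\lambda,\mu.$$
Use \eqref{H:clean} to replace the vertices outside $\Gamma$, one at a time. We obtain a bi-infinite path $(p_k)$ in $\Gamma$ which tends to $\lambda$ and $\mu$ at its two ends and has $(p_k|\lambda)\geq R-3\delta-1$ for all $k$.

View this path as the step function $P_0(t)=p_{\lfloor t\rfloor}$ on $\bR$. We define step functions $P_r:\bR\to\Gamma\cap E_r$ inductively, each tracing out a path and differing from $P_0$ in only finitely many steps. Only finitely many steps of $P_r$ have height $r$. To get $P_{r+1}$, replace these one at a time by the detours in \eqref{H:push}, dividing the interval of the old vertex among the vertices of its detour.

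The value at $t$ changes at stage $r$ only if it has height $r$, and then it moves by at most $D$. By \eqref{E:hat} and a geometric series, the limit $f(t)=\lim_{r}\widehat{P_r(t)}$ exists and
\begin{equation}\label{E:limit}
\rho\big(f(t),\widehat{P_r(t)}\big)\lesssim a^{|P_r(t)|}\leq a^r .
\end{equation}
For $s$ close enough to $t$, the vertices $P_r(s)$ and $P_r(t)$ are equal or adjacent, so $\rho(f(s),f(t))\lesssim a^r$. As $r$ is arbitrary, $f$ is continuous. Finally, \eqref{E:hat} and the case $r=0$ of \eqref{E:limit} give $\rho(f(t),\nu)\lesssim a^{(P_0(t)|\nu)}$. Thus $f$ extends to a path $[-\infty,\infty]\to\partial G$ from $\lambda$ to $\mu$, and $\rho(f(t),\lambda)\lesssim a^R\lesssim\rho(\lambda,\mu)$ for all $t$.
\end{proof}

\section{Subsurface projections}\label{S:projections}

We say that two curves \emph{cross} if they have no disjoint representatives, that is, if their distance is at least $2$. The Dehn twist $T_z$ acts on $\cC\Sigma$ as an isometry fixing $B_1(z)$ pointwise.

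\subsection{Large powers.}
Let $z$ be a curve. Let $V$ be either an annular neighbourhood of $z$ or a component of $\Sigma-z$ other than a pair of pants. A curve \emph{cuts} $V$ if it cannot be isotoped off $V$; for the annulus, this means that it crosses $z$. Subsurface projection gives a finite number $d_V(x,y)$ for any two curves cutting $V$, and $d_V$ satisfies the triangle inequality. We need the following two facts.
\begin{itemize}
\item There is a constant $K$ such that $d_V(x,y)\leq K$ whenever $x$ and $y$ are adjacent and cut $V$ \cite[Lemma 2.3]{MMII}.
\item Let $\phi=T_z$ if $V$ is an annulus, and otherwise let $\phi$ be supported in $V$ and pseudo-Anosov on $V$. If $q$ cuts $V$, then $d_V(q,\phi^Nq)\to\infty$ as $N\to\infty$; see \cite[Section 2.4]{MMII} and \cite[Proposition 4.6]{MMI}.
\end{itemize}
The next lemma is a standard consequence; compare \cite[Lemma 2.2]{Schleimer} and \cite[Remark 4.4]{Wright}.

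\begin{lemma}\label{L:power}
Let $q$ cut $V$, let $u$ be any curve, and let $N$ be sufficiently large. Then every geodesic from $u$ to $\phi^Nq$ has a vertex $e$ that does not cut $V$. This vertex lies in $B_1(z)$ and is not $\phi^Nq$, so $d(u,\phi^Nq)\geq d(u,z)$.
\end{lemma}

\begin{proof}
Since $\phi$ fixes $z$, such a geodesic has length at most $\ell=d(u,z)+d(z,q)$. If all of its vertices cut $V$, then $d_V(q,\phi^Nq)\leq d_V(q,u)+K\ell$, which fails for large $N$. A curve that does not cut $V$ does not cross $z$, whereas $\phi^Nq$ cuts $V$. Hence $d(u,\phi^Nq)\geq d(u,e)+1\geq d(u,z)$.
\end{proof}

For a curve $p$, let $A(p)$ denote the set of neighbours of $p$ of smaller height.

\begin{corollary}\label{C:twist}
Suppose $q$ crosses $z$, and let $q'=T_z^Nq$ with $N$ sufficiently large. Then $|q'|\geq|z|$, and if equality holds then
$$\emptyset\neq A(q')\subset A(z)\cap B_1(q).$$
\end{corollary}

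\begin{proof}
Apply Lemma \ref{L:power} with $u=c$, and suppose $|q'|=|z|$. On any geodesic from $c$ to $q'$, the vertex $e\neq q'$ has height at least $|z|-1$, so it is the penultimate vertex. The set of these penultimate vertices is $A(q')$, which is therefore non-empty and contained in $A(z)$. As $T_z$ fixes $A(z)$ pointwise, the members of $A(q')$ are also adjacent to $q$.
\end{proof}

\subsection{Essentially non-separating curves.}
Let $\Gamma$ be the set of curves which are non-separating or bound a twice punctured disc; these are the essentially non-separating curves of \cite{Wright}. If $z\in\Gamma$, then exactly one component $V$ of $\Sigma-z$ is not a pair of pants. It has complexity $\xi-1$, and $z$ is the only curve that does not cut it. If $z\notin\Gamma$, then $\Sigma-z$ has two components and neither is a pair of pants. Versions of the next lemma appear in \cite{Schleimer,BirmanMenasco,Wright}.

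\begin{lemma}\label{L:generic}
Let $z$ be a curve, $V$ a component of $\Sigma-z$ other than a pair of pants, and $Q$ a finite set of curves. Then $z$ has a neighbour $q\in\Gamma$ lying in $V$ such that $d(u,q)\geq d(u,z)$ for all $u\in Q$. If $z\in\Gamma$, then moreover every geodesic from $u\in Q$ to $q$ contains $z$, and so $d(u,q)=d(u,z)+1$.
\end{lemma}

\begin{proof}
Since $\xi\geq2$, the subsurface $V$ has positive genus or contains at least two punctures of $\Sigma$. So some $q_0\in\Gamma$ is essential and non-peripheral in $V$. Take $q=\phi^Nq_0$ with $N$ large, and apply Lemma \ref{L:power} to each $u\in Q$.
\end{proof}

\begin{corollary}\label{C:clean}
Let $Q$ be a finite set of curves. Each path $x,z,y$ with $z\notin\Gamma$ has a detour in $\Gamma\cap B_1(z)$ whose vertices are at least as far as $z$ from every member of $Q$.
\end{corollary}

\begin{proof}
Lemma \ref{L:generic} gives disjoint curves $q_1,q_2$, one on each side of $z$. Each of $x$ and $y$ lies on one side of $z$, and is adjacent to the $q_i$ on the other side. So one or both of the $q_i$ form a detour.
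\end{proof}

Applying this in turn to each interior vertex of a path that is not in $\Gamma$ will be called \emph{cleaning} the path relative to $Q$.

\section{The key proposition}\label{S:key}

Here we deduce both theorems from the following statement. It is proved in Sections \ref{S:one} and \ref{S:any}, which depend only on Section \ref{S:projections}.

\begin{proposition}\label{P:key}
For every center $c\in\cC\Sigma$ and every $r\geq0$, the set $E_r$ is non-empty and connected.
\end{proposition}

\subsection{Spheres.}
We recall what is known about cycles in the curve graph.

\begin{theorem}[Harer; Birman, Broaddus, and Menasco]\label{T:H1}
The first homology of the graph $\cC\Sigma$ is generated by cycles of length $3$ if $\xi\geq3$, and by cycles of length $5$ if $\xi=2$.
\end{theorem}

Indeed, by \cite[Theorem 3.5]{Harer} the curve complex is homotopy equivalent to a wedge of spheres. Their dimension is $n-4$ if $g=0$, is $2g-2$ if $n=0$, and is $2g+n-3$ otherwise. When $\xi\geq3$ this is at least $2$, so the complex is simply connected. By \cite[Theorem 1]{BBM}, the group $H_1(\cC\Sigma_{0,5})$ is generated by the mapping class group orbit of one pentagon, and $\cC\Sigma_{1,2}\cong\cC\Sigma_{0,5}$. Such a statement does not by itself force spheres to be connected, since the homology of the Farey graph is also generated by triangles.

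\begin{proof}[Proof of Theorem \ref{T:spheres}]
By Proposition \ref{P:key} and Theorem \ref{T:H1}, Lemma \ref{L:MV} applies with $w=1$ if $\xi\geq3$, and with $w=2$ if $\xi=2$.
\end{proof}

\subsection{Linear connectivity.}
We now use spheres centered at the vertex to be removed.

\begin{proof}[Proof of Theorem \ref{T:linear}]
We apply Proposition \ref{P:criterion} to $\Gamma\subset\cC\Sigma$ with $D=5$. Lemma \ref{L:generic} gives \eqref{H:up}, and Corollary \ref{C:clean} gives \eqref{H:clean}.

For \eqref{H:push}, let $x,z,y$ be a path in $\Gamma$ with $|x|,|y|\geq|z|$. Two applications of Lemma \ref{L:generic} with $Q=\{z\}$ give a geodesic $z,x,x',x''$ in $\Gamma$ with $B_1(z)\cap B_1(x')=\{x\}$. Choose $y',y''$ in the same way. By Theorem \ref{T:spheres} there is a path from $x''$ to $y''$ in $S_3(z)\cup S_4(z)$. Cleaning it relative to $\{z\}$ gives a path in $\Gamma$ at distance between $3$ and $5$ from $z$. So
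$$x',x'',\ldots,y'',y'$$
is a detour in $\Gamma\cap B_5(z)$. Each of its vertices $q$ crosses $z$ and satisfies $B_1(z)\cap B_1(q)\subset\{x,y\}$. Since $x,y\notin A(z)$, it follows that $A(z)\cap B_1(q)=\emptyset$.

Now apply a large power of $T_z$. This fixes $x$, $y$, and $z$, so the result is again a detour in $\Gamma\cap B_5(z)$. By Corollary \ref{C:twist}, all of its vertices have height greater than $|z|$.
\end{proof}

\begin{remark}\label{R:noH1}
If $D$ may depend on $\Sigma$, then Theorem \ref{T:H1} is not needed here. The stabilizer $H$ of $z$ in the mapping class group is finitely generated, and has finitely many orbits on the neighbours $x\in\Gamma$ of $z$. Choose $x',x''$ for one $x$ in each orbit, and use translates for the others. By Proposition \ref{P:key} and cleaning, some finite connected set $Y\subset\Gamma-B_2(z)$ contains the chosen $x''$ and their images under the generators of $H$. The union of the $H$-translates of $Y$ is connected and bounded, and can replace $S_3(z)\cup S_4(z)$ above. The bound is uniform, since $\Gamma$ consists of at most two mapping class group orbits.
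\end{remark}

\section{Balls of radius one}\label{S:one}

In this section we prove the following, by induction on $\xi$.

\begin{proposition}\label{P:star}
Let $v$ be a curve. Any two curves $x,y\neq v$ are joined via curves that cross $v$.
\end{proposition}

\subsection{The five times punctured sphere.}
The construction in the base case is that of \cite[Lemmas 6.13 and 6.14]{Wright}.

\begin{proof}[Proof of Proposition \ref{P:star} when $\xi=2$]
The statement concerns only the graph, so we may assume $\Sigma=\Sigma_{0,5}$. Consider a path $s,p,t$ with $p\in B_1(v)$ and $s,t\neq v$. The neighbours of $p$ are the curves in a four holed sphere. They form a Farey graph, in which two curves are joined if they intersect twice. This graph has no cut vertex, so it contains a path $s=s_0,\ldots,s_k=t$ avoiding $v$.

Each curve on $\Sigma_{0,5}$ surrounds an arc between two punctures. For fixed $i$, we can number the punctures so that $p,s_i,s_{i+1}$ surround arcs $12$, $34$, $45$ with disjoint interiors. Complete these to an embedded circle by arcs $23$ and $51$. The curves surrounding
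$$34,\quad 51,\quad 23,\quad 45$$
form a path in $\cC\Sigma$ from $s_i$ to $s_{i+1}$. Concatenating, we get a path from $s$ to $t$ which avoids $p$ and lies in $\bigcup_iB_1(s_i)$. If $p\neq v$, then $s_i$ and $v$ are distinct curves in the four holed sphere, so they fill it and $B_1(s_i)\cap B_1(v)=\{p\}$. In that case the new path avoids $B_1(v)$.

Now take any path from $x$ to $y$. Use the construction first to remove each occurrence of $v$, and then to remove each interior vertex adjacent to $v$.
\end{proof}

\subsection{Higher complexity.}
The inductive step takes place in the links of vertices.

\begin{proof}[Proof of Proposition \ref{P:star} when $\xi\geq3$]
The graph $S_1(v)$ is connected: it is the curve graph of a surface of complexity $\xi-1\geq2$ if $v\in\Gamma$, and a join of two non-empty graphs otherwise. So some path from $x$ to $y$ avoids $v$. Clean it relative to $\{v\}$. Each interior vertex $p$ adjacent to $v$ is now in $\Gamma$, so $S_1(p)$ is the curve graph of a surface of complexity $\xi-1$. It contains $v$ and the two neighbours of $p$ on the path. By induction these neighbours are joined in $S_1(p)$ via curves that cross $v$. In this way we remove all such $p$, one at a time.
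\end{proof}

\section{Balls of arbitrary radius}\label{S:any}

This section deduces Proposition \ref{P:key} from Proposition \ref{P:star}. The argument is the same for all surfaces.

\subsection{Filled subsurfaces.}
For a finite non-empty set $F$ of curves, let $F^\perp=\bigcap_{p\in F}B_1(p)$. We say that a curve \emph{crosses} $F$ if it is not in $F^\perp$, that is, if it crosses some member of $F$. The following is standard.

\begin{lemma}\label{L:perp}
The sets $F^\perp$ have the following properties.
\begin{enumerate}
\item\label{perp:boundary} If $F^\perp\neq\emptyset$, then there is a curve $v\in F^\perp$ with $F^\perp\subset B_1(v)$.
\item\label{perp:chain} There is no infinite strictly decreasing sequence $F_1^\perp\supsetneq F_2^\perp\supsetneq\cdots$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $W(F)$ be the subsurface filled by $F$: a regular neighbourhood of the geodesic representatives, together with all complementary discs and once punctured discs. It may be disconnected or have annular components. Its boundary curves are essential, and $F^\perp$ is the set of curves that can be isotoped off it. For \eqref{perp:boundary}, take $v$ to be a boundary curve of $W(F)$.

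For \eqref{perp:chain}, we may replace $F_k$ by $F_1\cup\cdots\cup F_k$. The subsurfaces $W(F_k)$ are then nested, so no two of their boundary curves cross, and together these curves form a finite multicurve $m$. Each $F_k^\perp$ consists of a subset $m_k\subset m$ and all the curves in some of the components of $\Sigma-m_k$. There are only finitely many such sets.
\end{proof}

\subsection{Crossing two curves at once.}
We will need paths whose vertices cross both of two disjoint curves $z$ and $b$. To allow an induction, we replace $z$ by a finite set.

\begin{lemma}\label{L:two}
Let $b\in F^\perp$. Any two curves $x,y$ that cross $F$ are joined via curves that cross both $F$ and $b$.
\end{lemma}

\begin{proof}
By Lemma \ref{L:perp}\eqref{perp:chain}, we may assume the result for all $F'$ with $(F')^\perp\subsetneq F^\perp$. Take $v$ as in Lemma \ref{L:perp}\eqref{perp:boundary}. Then $x,y\neq v$, and every curve that crosses $v$ crosses $F$. By Proposition \ref{P:star}, join $x$ to $y$ via curves that cross $v$. Every vertex of this path crosses $F$.

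Suppose an interior vertex $p$ does not cross $b$, and let $s,t$ be its neighbours on the path. Set $F'=F\cup\{p\}$. Then $b\in(F')^\perp$, and $(F')^\perp\subsetneq F^\perp$ because $p$ crosses $v$. By induction, $s$ and $t$ are joined via curves $q$ that cross both $F'$ and $b$. Apply $T_p^N$ to this path, with $N$ large. This fixes $s$, $t$, and $b$, so we get a path from $s$ to $t$ whose interior vertices $T_p^Nq$ cross $b$. They also cross $F$:
\begin{itemize}
\item If $q$ does not cross $p$, then $T_p^Nq=q$, and $q$ crosses $F$ because it crosses $F'$.
\item If $q$ crosses $p$, then $d(v,T_p^Nq)\geq d(v,p)\geq2$ by Lemma \ref{L:power}. So $T_p^Nq$ crosses $v$, and hence $F$.
\end{itemize}
Substitute this path for $s,p,t$. All vertices still cross $F$, and the remaining interior vertices that do not cross $b$ belong to the original path. So we can remove them one at a time in the same way.
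\end{proof}

\subsection{The proof.}
We can now push any lowest vertex of a path away from $c$.

\begin{lemma}\label{L:push}
Let $x,z,y$ be a path in $\Gamma\cap E_r$ with $|z|=r$. Then $x$ and $y$ are joined via $\Gamma\cap E_{r+1}$.
\end{lemma}

\begin{proof}
If $r=0$, apply Proposition \ref{P:star} with $v=c$, and clean relative to $\{c\}$.

Let $r\geq1$. For $p\in S_r$ we have $A(p)=S_{r-1}\cap B_1(p)$. Thus if $p_1,p_2,\ldots\in S_r$ and $A(p_1)\supset A(p_2)\supset\cdots$, then $A(p_k)=S_{r-1}\cap\{p_1,\ldots,p_k\}^\perp$, and the sequence stabilizes by Lemma \ref{L:perp}\eqref{perp:chain}. So we may assume the lemma for all paths whose middle vertex $p\in S_r$ has $A(p)\subsetneq A(z)$.

Pick $b\in A(z)$. Neither $x$ nor $y$ is equal to $z$ or $b$. By Lemma \ref{L:generic} with $Q=\{z,b\}$, they have neighbours $x',y'\in\Gamma$ that cross both $z$ and $b$. Join $x'$ to $y'$ by Lemma \ref{L:two} with $F=\{z\}$, and clean relative to $\{z,b\}$. We get a path
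$$x,x',\ldots,y',y$$
in $\Gamma$ whose interior vertices $q$ all cross both $z$ and $b$.

Apply $T_z^N$ with $N$ large, which fixes $x$ and $y$. By Corollary \ref{C:twist}, each interior vertex $p=T_z^Nq$ has height at least $r$, and if it has height exactly $r$ then
$$A(p)\subset A(z)\cap B_1(q)\subset A(z)-\{b\}.$$
By induction, we can remove these vertices of height $r$ one at a time, introducing only vertices of $\Gamma\cap E_{r+1}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P:key}]
Lemma \ref{L:generic} with $Q=\{c\}$ shows that heights are unbounded, and that every vertex of $E_r$ has a neighbour in $\Gamma\cap E_r$. So it suffices to connect two vertices of $\Gamma\cap E_r$ within $E_r$. Join them by any path, and clean it so that it lies in $\Gamma$. If the least height on the path is less than $r$, then the vertices of that height are interior. Lemma \ref{L:push} removes them one at a time, which raises the least height. After at most $r$ rounds the path lies in $E_r$.
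\end{proof}

\end{document}
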